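\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{de}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\prop}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\smallskip\noindent{\bf Proof}\ \ }

\begin{document}

\title{\bf DEMICONTINUOUS ACCRETIVE OPERATORS IN BANACH SPACES:\\
SOLVABILITY AND APPLICATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Accretive operators are a basic tool in the study of nonlinear evolution
equations, contraction semigroups and fixed points. Most of their applications
begin with an existence theorem for one of two problems:
\begin{itemize}
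\item solve the operator equation $x+\lambda Ax=y$, where $\lambda>0$;
\item solve the Cauchy problem $u'=-Au$, $u(0)=x_0$, on a closed set.
\end{itemize}

In Hilbert space accretive operators are monotone, and the theory of Minty and
Browder \cite{mi,b63} asks for very little continuity. It is enough that $A$ be
demicontinuous, that is, that it take norm convergent sequences to weakly
convergent ones.

In Banach space there are two separate theories. Browder and Kato
\cite{b67,b76,k67,k70} treated demicontinuous operators under the assumption that
the dual space is uniformly convex. Martin \cite{m70,m73} and Deimling \cite{d74}
treated arbitrary spaces under the assumption that the operator is norm
continuous. To our knowledge, the question whether both assumptions can be dropped
at once has remained unanswered since that time, even for reflexive spaces.

In this paper we show that they can. Our main result is the following:
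{\it every demicontinuous accretive operator defined on the whole of a real
Banach space is $m$-accretive.} No geometric condition, reflexivity or
separability is assumed. The Cauchy problem on closed sets is solved in the same
generality.

Sections 2 and 3 state the two problems and recall what is known about them.
Section 4 collects the properties of demicontinuous operators that we need, and
Section 5 introduces admissible steps and chains.

Section 6 contains the principal part of the proof. There we show that every
demicontinuous vector field, accretive or not, has implicit Euler schemes whose
total error is small {\it in norm}.

In Section 7 we pass to the limit in these schemes and solve the Cauchy problem.
In Section 8 we prove the main result (Theorem \ref{main}) and obtain theorems on
zeros, invariance of domain and fixed points.

The method combines Baire's theorem with a Lyapunov functional which is minimized
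along an ordered set of chains. A norming functional is chosen only once, at the
end point of a chain. For this reason no smoothness of the norm is required.

\section{Accretive Operators. Problem of Solvability}

Let $X$ be a real Banach space, $X^*$ its dual and $\pair{\varphi}{x}$ the pairing
between them. Open and closed balls are denoted by $U(x,r)$ and $\bar U(x,r)$, and
weak convergence by $\rightharpoonup$. The set of norming functionals of $x$ is
$$N(x)=\{\varphi\in X^*:\ \|\varphi\|\le1,\ \pair{\varphi}{x}=\|x\|\}.$$
For $x\ne0$ the set $\|x\|N(x)$ is the value at $x$ of the normalized duality
mapping. Throughout, $\Omega$ is a nonempty subset of $X$.

\begin{de}
An operator $A:\Omega\to X$ is demicontinuous if $x_n\to x$ in $\Omega$ implies
$Ax_n\rightharpoonup Ax$. It is accretive with constant $k\ge0$ if for all
$x,y\in\Omega$ there is $\varphi\in N(x-y)$ such that
\begin{equation}\label{acc}
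\pair{\varphi}{Ax-Ay}\ge k\|x-y\|.
\end{equation}
For $k=0$ it is called accretive, and for $k>0$ strongly accretive. An accretive
operator is $m$-accretive if $I+\lambda A$ is onto $X$ for every $\lambda>0$.
\end{de}

An accretive operator satisfies
\begin{equation}\label{norm}
\|x-y\|\le\|x-y+\lambda(Ax-Ay)\|,\qquad x,y\in\Omega,\quad\lambda>0 .
\end{equation}
This inequality is in fact equivalent to accretivity \cite{k67}. The classical
criteria for $m$-accretivity are as follows (see also \cite{d85}).

\begin{thm}\label{old}
An accretive operator $A:X\to X$ is $m$-accretive in each of two cases:

1) $A$ is demicontinuous and $X^*$ is uniformly convex \cite{b67,b76,k70};

2) $A$ is continuous \cite{m70}.
\end{thm}

The same alternative occurs in the theorems on zeros and on invariance of domain.
They are proved for continuous operators in \cite{d74,sch}, and for demicontinuous
operators in spaces with uniformly convex dual in \cite{d74,ka}. Fitzgibbon
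\cite{f} replaced uniform convexity by weak compactness, but he assumed that $A$
is continuous from the weak topology to the weak topology. This is much stronger
than demicontinuity.

Our first problem is to prove statement 1) with no assumption on the space. We
shall not use Theorem \ref{old}.

The following example is covered by neither statement. Let $X=c_0$,
$g(s)=\min\{1,\max\{0,s\}\}$ and
$$(Ax)_n=g\Big(n\big(x_n-\max_{m\ne n}|x_m|\big)\Big).$$
At most one coordinate of $Ax$ is different from zero, and each coordinate depends
continuously on $x$. Since $\|Ax\|\le1$, the operator is demicontinuous. If
$x_n-y_n=\|x-y\|$, then $(Ax)_n\ge(Ay)_n$, so it is accretive. It is not
continuous, because $A(e_n/n)=e_n$ and $A0=0$.

\section{Problems of Evolution. Invariant Closed Sets}

Our second problem is the Cauchy problem
\begin{equation}\label{cp}
u'(t)=-Au(t),\qquad u(0)=x_0\in\Omega .
\end{equation}
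We assume that $\Omega$ is {\it locally closed}: every $x\in\Omega$ has $r>0$ such
that $\Omega\cap\bar U(x,r)$ is closed. Both open and closed sets have this
property.

\begin{de}
A solution of (\ref{cp}) is a norm continuous function $u:[0,T)\to\Omega$ such that
\begin{equation}\label{weak}
\pair{\varphi}{u(t)-x_0}=-\int_0^t\pair{\varphi}{Au(s)}\,ds,
\qquad\varphi\in X^*,\quad 0\le t<T .
\end{equation}
\end{de}

For demicontinuous $A$ this means that $u$ has the weakly continuous weak
derivative $-Au(t)$ at every point.

The usual hypothesis is the tangency condition
\begin{equation}\label{tan}
\liminf_{h\downarrow0}\ h^{-1}\dist(x-hAx,\Omega)=0,\qquad x\in\Omega .
\end{equation}
It always holds if $\Omega$ is open. If $\Omega$ is convex, it says that $-Ax$
belongs to the closed convex cone
$$K(x)=\overline{\bigcup_{\lambda>0}\lambda(\Omega-x)} .$$
For continuous accretive operators satisfying (\ref{tan}), problem (\ref{cp}) was
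solved by Martin \cite{m73}.

Let us explain why the known proofs do not apply to demicontinuous operators. When
two Euler polygons are compared, $A$ is evaluated at their nodes, whereas the
functional norms the difference of their current points. To use (\ref{acc}) one
must move either the argument of $A$ or the argument of the duality mapping. The
first operation needs continuity of $A$. The second needs uniform continuity of
the duality mapping on bounded sets, that is, uniform convexity of $X^*$.

The method of Crandall and Liggett \cite{cl}, as developed by Kobayashi \cite{ko}
and Pierre \cite{pi}, needs neither. It starts from points $x_i\in\Omega$ and small
numbers $h_i>0$ for which
\begin{equation}\label{defect}
\sum_i\|x_i-x_{i-1}+h_iAx_i\|\le\varepsilon\sum_ih_i .
\end{equation}
But such points have to be found. The explicit step $x_i=x_{i-1}-h_iAx_{i-1}$
contributes $h_i\|Ax_i-Ax_{i-1}\|$ to the left side of (\ref{defect}), and for a
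demicontinuous operator the last norm need not be small. In Section 6 we prove
that points satisfying (\ref{defect}) nevertheless exist.

\section{Demicontinuous Operators in Banach Space}

Every demicontinuous operator $A:\Omega\to X$ has the following properties.

\prop{4.a.} $A$ is locally bounded. If $x_n\to x$ in $\Omega$, then
$\|Ax\|\le\liminf\|Ax_n\|$.

\pf Weakly convergent sequences are bounded, and the norm is weakly lower
semicontinuous.

\prop{4.b.} If $x\in\Omega$, $r_n\to0$ and
$a_n\in\conv A(\Omega\cap\bar U(x,r_n))$, then $a_n\rightharpoonup Ax$.

\pf For each $\varphi\in X^*$ the function $w\mapsto\pair{\varphi}{Aw}$ is
continuous at $x$.

\prop{4.c.} Let $F\subset\Omega$ be nonempty and closed in $X$, and let $\eta>0$.
Then there are an open set $W$ meeting $F$ and a vector $b\in X$ such that
$$\|Ax-b\|\le\eta,\qquad x\in F\cap W .$$

\pf Suppose not. Taking $b=Ax$, we see that every $x\in F$ is a limit of points
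$y\in F$ with $\|Ay-Ax\|>\eta$. Start from one point and adjoin such sequences
repeatedly. We obtain a countable set $S\subset F$ in which every point $x$ is a
limit of points $y\in S$ with $\|Ay-Ax\|>\eta$.

The set $A(\bar S)$ lies in the closed linear span of $A(S)$, because this span is
weakly closed. Hence $A(\bar S)$ is covered by countably many closed balls of
radius $\eta/2$. Their preimages in $\bar S$ are closed by 4.a. By Baire's theorem
one of the preimages has an interior point relative to $\bar S$. It then contains
points $x,y\in S$ with $\|Ay-Ax\|>\eta$, which is impossible.

\begin{re}
Property 4.c is known. It follows from Namioka's theorem \cite{na}. For generic
continuity of accretive operators see Vesel\'y \cite{ve}. Points of continuity do
not by themselves solve (\ref{cp}), since a trajectory need not pass through them.
\end{re}

\section{Admissible Steps and Chains}

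In this Section and the next one, $\Omega$ is locally closed and $A:\Omega\to X$
is demicontinuous and satisfies (\ref{tan}). Accretivity is not assumed.

Fix $\bar x\in\Omega$. By 4.a there are $r>0$ and $M\ge0$ such that
$\Omega\cap\bar U(\bar x,r)$ is closed and $\|Ax\|\le M$ on this set. Put
$$D=\Omega\cap U(\bar x,r),\qquad L=M+1,$$
and fix a number $\eta\in(0,1]$.

\begin{de}
A triple $(x,h,y)$ with $x,y\in D$ and $h>0$ is an admissible step of length $h$ if
\begin{equation}\label{step}
\|y-x+ha\|<\eta h\quad\mbox{for some}\quad a\in\conv A\big(D\cap\bar U(x,Lh)\big).
\end{equation}
A chain from $x_0$ to $x_m$ is a sequence of admissible steps $(x_{i-1},h_i,x_i)$,
$i=1,\dots,m$, where $m\ge1$. Its duration and its defect are
$$T=\sum_{i=1}^mh_i,\qquad E=\sum_{i=1}^m\|x_i-x_{i-1}+h_iAx_i\| .$$
\end{de}

Thus admissibility refers to an average of nearby values of $A$, while the defect
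refers to the value at the end of each step.

\prop{5.a.} For an admissible step $(x,h,y)$ we have $\|y-x\|\le Lh$, and its
defect is at most $2Lh$.

\pf This follows from (\ref{step}) and the bounds $\|a\|\le M$, $\|Ay\|\le M$.

\prop{5.b.} Admissible steps of arbitrarily small length start from every $x\in D$.

\pf Use (\ref{tan}) and take $a=Ax$. For small $h$ the point $y$ lies in $D$.

\prop{5.c.} If a chain of duration $T$ leads from $x_0$ to $x_m$, then
$(x_0,T,x_m)$ is an admissible step.

\pf Let $a_i$ be the vector in (\ref{step}) for the $i$-th step. By 5.a,
$$\bar U(x_{i-1},Lh_i)\subset\bar U(x_0,LT).$$
Hence $a=T^{-1}\sum h_ia_i$ belongs to $\conv A(D\cap\bar U(x_0,LT))$. Adding the
inequalities (\ref{step}), we get $\|x_m-x_0+Ta\|<\eta T$.

\prop{5.d.} Let $(x_{i-1},h_i,x_i)$, $i=1,2,\dots$, be admissible steps. Suppose
that $H=\sum h_i<\infty$ and $x_i\to x_\infty\in D$. Then $(x_0,H,x_\infty)$ is an
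admissible step.

\pf Put $\gamma=\eta h_1-\|x_1-x_0+h_1a_1\|>0$ and $H_n=h_1+\dots+h_n$. The vector
$a=H_n^{-1}\sum_{i\le n}h_ia_i$ belongs to $\conv A(D\cap\bar U(x_0,LH))$, and
$$\|x_\infty-x_0+Ha\|\le\eta H_n-\gamma+2L(H-H_n).$$
For large $n$ the right side is less than $\eta H$.

\medskip
We now use chains to order the pairs $z=(t,x)\in[0,\infty)\times D$. Fix $\kappa>0$
and $\delta\in(0,\infty]$.

\begin{de}\label{ord}
We write $(t,x)\prec(t',x')$ if there is a chain from $x$ to $x'$ which has
duration $t'-t$, defect less than $\kappa(t'-t)$, and steps of length at most
$\delta$. The sign $\preceq$ allows equality.
\end{de}

This relation is transitive. Let $x_0\in D$ and $s>0$ satisfy
$\bar U(x_0,Ls)\subset U(\bar x,r)$. Put $z_0=(0,x_0)$ and
$$Z_s=\{z=(t,x):\ z\succeq z_0,\ t\le s\}.$$
The coordinates of $z'$, $z_n$, $z^*$ will be denoted by $(t',x')$, $(t_n,x_n)$,
$(t^*,x^*)$.

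\prop{5.e.} Every sequence $z_1\preceq z_2\preceq\dots$ in $Z_s$ converges to a
point $z_\infty\in Z_s$, and $z_n\preceq z_\infty$ for all $n$.

\pf The numbers $t_n$ increase to some $t_\infty\le s$, and
$\|x_m-x_n\|\le L|t_m-t_n|$. So $x_n$ converges to a point $x_\infty$ of the closed
set $\Omega\cap\bar U(x_0,Ls)\subset D$.

If the sequence is eventually constant, there is nothing more to prove. Otherwise
we may omit repetitions. By 5.c and 5.d, $(x_m,t_\infty-t_m,x_\infty)$ is an
admissible step, and for large $m$ its length is at most $\delta$. Fix $n$ and take
a chain for $z_n\prec z_{n+1}$. Its defect equals $\kappa(t_{n+1}-t_n)-\gamma$ with
$\gamma>0$. Continue it by chains up to $z_m$, and then by the step to $x_\infty$.
The resulting defect is at most
$$\kappa(t_m-t_n)-\gamma+2L(t_\infty-t_m).$$
For large $m$ this is less than $\kappa(t_\infty-t_n)$.

\medskip
Let $\Phi$ be a real functional on $Z_s$. We call $z^*\in Z_s$ {\it terminal} for
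$\Phi$ if $\Phi(z')\ge\Phi(z^*)$ for all $z'\in Z_s$ with $z'\succeq z^*$. The next
property is a form of the ordering principle of Brezis and Browder \cite{bb}.

\prop{5.f.} Suppose that $\Phi$ is bounded below and that
$\Phi(z_\infty)\le\liminf\Phi(z_n)$ for every sequence as in 5.e. Then for each
$z\in Z_s$ there is a terminal point $z^*\succeq z$ with $\Phi(z^*)\le\Phi(z)$.

\pf Put $z_1=z$. Given $z_n$, let $m_n$ be the infimum of $\Phi$ over the points
$z'\succeq z_n$ of $Z_s$. Choose $z_{n+1}\succeq z_n$ in $Z_s$ with
$$\Phi(z_{n+1})\le\min\{\Phi(z_n),\,m_n+2^{-n}\}.$$
Let $z^*$ be the limit given by 5.e. Then $\Phi(z^*)\le\Phi(z_n)$ for all $n$. If
$z'\in Z_s$ and $z'\succeq z^*$, then $z'\succeq z_n$, and so
$\Phi(z^*)\le m_n+2^{-n}\le\Phi(z')+2^{-n}$ for all $n$.

\section{Lyapunov Functional and Chains with Small Defect}

For $x\in D$ define the local rate of the defect by
$$\rho(x)=\lim_{\tau\downarrow0}\ \inf\Big\{\frac ET:\ \mbox{chains from $x$ with
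duration $T\le\tau$ and defect $E$}\Big\}.$$
The infimum does not decrease as $\tau$ decreases. By 5.a and 5.b,
$0\le\rho(x)\le2L$.

\begin{thm}\label{key}
The inequality $\rho(x)\le6\eta$ holds for every $x\in D$.
\end{thm}

\pf Suppose that the set $\{x\in D:\rho(x)>6\eta\}$ is nonempty, and let $F$ be its
closure in $X$. Then $F\subset\Omega\cap\bar U(\bar x,r)$. Take $W$ and $b$ from
4.c. The set $W$ contains a point of $D$ with $\rho>6\eta$, so we may assume that
$W\subset U(\bar x,r)$. We have
\begin{equation}\label{b}
\|Ax-b\|\le\eta\quad\mbox{on }F\cap W,\qquad \|b\|\le M+\eta\le L .
\end{equation}
Put
$$\theta=\sup_{D\cap W}\rho>6\eta,\qquad \alpha=\frac{\theta-6\eta}{2},\qquad
\sigma=\frac{\eta\alpha}{\alpha+8L}.$$
Thus
\begin{equation}\label{sig}
\sigma\Big(1+\frac{8L}{\alpha}\Big)=\eta,\qquad 0<\sigma\le\frac\alpha8 .
\end{equation}
Choose $x_0\in D\cap W$ with $\rho(x_0)>\theta-\sigma$. Then choose $\tau>0$ so
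small that $\bar U(x_0,L\tau)\subset W$ and
\begin{equation}\label{stuck}
E\ge(\theta-\sigma)T\quad\mbox{for every chain from $x_0$ with }T\le\tau .
\end{equation}
We use the order of Definition \ref{ord} with $\kappa=\theta+\sigma$ and
$\delta=\infty$. All points $(t,x)\in Z_\tau$ have $x\in D\cap W$.

For $z=(t,x)\in Z_\tau$ let $e(z)$ be the infimum of the defects of all chains of
duration $t$ from $x_0$ to $x$, with $e(z_0)=0$. Introduce the {\it gain}, the
{\it deviation} and the Lyapunov functional:
\begin{equation}\label{V}
\begin{gathered}
G(z)=\kappa t-e(z),\qquad d(z)=x-x_0+tb,\\
V(z)=\|d(z)\|-3\eta t-\frac{2L}{\alpha}\,G(z).
\end{gathered}
\end{equation}
We establish their properties in turn. All points below belong to $Z_\tau$.

\prop{6.a.} $0\le G(z)\le2\sigma t$. If $z\preceq z'$, then
$$G(z')\ge G(z),\qquad \|d(z')-d(z)\|\le2L(t'-t),\qquad V(z')-V(z)\le2L(t'-t).$$

The bounds for $G(z)$ follow from $z\succeq z_0$ and (\ref{stuck}). If $z\prec z'$
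by means of a chain with defect $E$, then $e(z')\le e(z)+E$. Hence
\begin{equation}\label{gain}
G(z')-G(z)\ge\kappa(t'-t)-E>0 .
\end{equation}
The estimate for $d$ follows from 5.a and (\ref{b}), and it gives the estimate for
$V$.

Since $G$ is bounded and increases along the order, property 5.f applies both to
$V$ and to the functional $\alpha t-G(z)$, on each $Z_s$ with $s\le\tau$.

\prop{6.b.} If $t<\tau$, there are points $z'\succ z$ with $t'-t$ arbitrarily
small. If also $x\notin F$, they can be chosen so that
\begin{equation}\label{off}
G(z')-G(z)>\alpha(t'-t).
\end{equation}

Indeed, $\rho(x)\le\theta<\kappa$, which gives the first statement. If
$x\notin F$, then $\rho(x)\le6\eta<\theta-\alpha$. So there are arbitrarily short
chains from $x$ with $E<(\theta-\alpha)T$, and (\ref{off}) follows from
(\ref{gain}).

\prop{6.c.} If $x\in F$, then $\|d(z)\|\ge(\theta-\sigma-\eta)t$.

We may assume that $t>0$. By 5.c the triple $(x_0,t,x)$ is a chain with one step.
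Hence (\ref{stuck}) and (\ref{b}) give
$$(\theta-\sigma)t\le\|x-x_0+tAx\|\le\|d(z)\|+\eta t .$$

\prop{6.d.} If $t<\tau/2$, then $V(z)\ge\eta t$.

Apply 5.f to the functional $\alpha t-G(z)$ on $Z_\tau$. We obtain a terminal point
$z^*\succeq z$ with
$$\alpha(t^*-t)\le G(z^*)-G(z)\le2\sigma t^* .$$
By (\ref{sig}), $t^*\le2t<\tau$. Then $x^*\in F$, since otherwise (\ref{off}) would
show that $z^*$ is not terminal. Now 6.a and 6.c yield
$$\|d(z)\|\ge\|d(z^*)\|-2L(t^*-t)\ge
\Big(\theta-\sigma-\eta-\frac{4L\sigma}{\alpha}\Big)t^* .$$
The coefficient of $t^*$ is positive, so we may replace $t^*$ by $t$. Using
$G(z)\le2\sigma t$ and (\ref{sig}), we find
$$V(z)\ge\Big(\theta-4\eta-\sigma-\frac{8L\sigma}{\alpha}\Big)t
=(\theta-5\eta)t\ge\eta t .$$

\prop{6.e.} Let $s\le\tau$. If $z$ is terminal for $V$ in $Z_s$ and $t<s$, then
$x\in F$.

Otherwise 6.b gives $z'\succ z$ in $Z_s$ satisfying (\ref{off}), and then
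$$V(z')-V(z)\le\big(2L-3\eta-2L\big)(t'-t)<0 .$$

\medskip
Now put $s=\tau/3$. We construct points $z_1\prec z_2\prec\dots$, all terminal for
$V$ in $Z_s$, such that
$$V(z_n)<\eta s/2 .$$
By 6.d this inequality implies $t_n<s/2$. We can take $z_1=z_0$, because $V(z_0)=0$
and $V\ge0$ on $Z_s$. Given $z_n$, properties 6.b and 6.a provide $z'\succ z_n$ in
$Z_s$ with $V(z')<\eta s/2$. Then 5.f provides a terminal point
$z_{n+1}\succeq z'$ with $V(z_{n+1})\le V(z')$.

Let $z_\infty\in Z_s$ be the limit given by 5.e, and put $h_n=t_\infty-t_n$. Then
$h_n>0$, $h_n\to0$ and $z_n\prec z_\infty$. By 6.e all $x_n$ lie in $F$. Hence
$x_\infty\in F\cap W$.

Since $z_n$ is terminal, $V(z_\infty)\ge V(z_n)$. Also $G(z_\infty)\ge G(z_n)$.
Therefore (\ref{V}) gives
$$\|d(z_\infty)\|-\|d(z_n)\|\ge3\eta h_n .$$
Take any $\varphi\in N(d(z_\infty))$. For this single functional and all $n$,
\begin{equation}\label{lower}
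\pair{\varphi}{x_\infty-x_n+h_nb}=\pair{\varphi}{d(z_\infty)-d(z_n)}\ge3\eta h_n .
\end{equation}
On the other hand, $(x_n,h_n,x_\infty)$ is an admissible step by 5.c. So
$$\|x_\infty-x_n+h_na_n\|<\eta h_n\quad\mbox{for some}\quad
a_n\in\conv A\big(D\cap\bar U(x_\infty,2Lh_n)\big).$$
Together with (\ref{lower}) this yields $\pair{\varphi}{b-a_n}\ge2\eta$. By 4.b,
$a_n\rightharpoonup Ax_\infty$. Hence $\|b-Ax_\infty\|\ge2\eta$, which contradicts
(\ref{b}). The theorem is proved.

\begin{re}
The last step uses an idea familiar from James's theorem and Simons's inequality
\cite{si}: successive minimization forces one norming functional to be large on
all tails of a sum. The gain in (\ref{V}) serves to keep the minimizing points in
$F$, where $A$ is almost constant.
\end{re}

\begin{thm}\label{euler}
Let $T=r/(2L)$. For every $\varepsilon\in(0,1]$ there are points
$x_0=\bar x,x_1,\dots,x_m$ in $\Omega\cap\bar U(\bar x,r/2)$ and numbers
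$h_i\in(0,\varepsilon]$ such that
$$\sum_{i=1}^mh_i=T,\qquad\sum_{i=1}^m\|x_i-x_{i-1}+h_iAx_i\|\le\varepsilon T .$$
\end{thm}

\pf Take $\eta=\varepsilon/7$, $\kappa=\delta=\varepsilon$ and $z_0=(0,\bar x)$. By
5.f the functional $-t$ has a terminal point $z^*$ in $Z_T$. Theorem \ref{key} gives
$\rho(x^*)<\kappa$. If $t^*<T$, a short chain from $x^*$ would produce a point
$z'\succ z^*$ in $Z_T$, which is impossible. So $t^*=T$, and a chain for
$z_0\prec z^*$ has the required properties.

\section{Cauchy Problem in Banach Space}

From now on $A$ is accretive. The following estimate is due to Kobayashi
\cite{ko}. We include its short proof.

\begin{lem}\label{kob}
Let $x_i$ and $y_j$ be finite sequences in $\Omega$ with $x_0=y_0$, and let
$h_i,l_j\in(0,\varepsilon]$. Put
$$\xi_i=x_i-x_{i-1}+h_iAx_i,\qquad \zeta_j=y_j-y_{j-1}+l_jAy_j .$$
Denote by $t_i$, $s_j$, $E_i$, $E_j'$ the partial sums of $h_i$, $l_j$,
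$\|\xi_i\|$, $\|\zeta_j\|$, respectively. Then
$$\|x_i-y_j\|\le\big[(t_i-s_j)^2+\varepsilon(t_i+s_j)\big]^{1/2}\|Ax_0\|+E_i+E_j' .$$
\end{lem}

\pf By (\ref{norm}) with $\lambda=h_i$,
$$\|x_i-x_0\|\le\|x_{i-1}-x_0\|+h_i\|Ax_0\|+\|\xi_i\| .$$
This proves the estimate for $j=0$. The case $i=0$ is symmetric.

Let $i,j\ge1$. Put $p=l_j/(h_i+l_j)$, $q=1-p$ and $\mu=ph_i=ql_j$. Then
$$x_i-y_j+\mu(Ax_i-Ay_j)=p\,(x_{i-1}-y_j+\xi_i)+q\,(x_i-y_{j-1}-\zeta_j),$$
and (\ref{norm}) gives
$$\|x_i-y_j\|\le p\big(\|x_{i-1}-y_j\|+\|\xi_i\|\big)
+q\big(\|x_i-y_{j-1}\|+\|\zeta_j\|\big).$$
If $c_{ij}$ denotes the expression in square brackets, then
$$p\,c_{i-1,j}+q\,c_{i,j-1}=c_{ij}+\mu(h_i+l_j-2\varepsilon)\le c_{ij}.$$
The estimate follows by induction on $i+j$ and concavity of the square root.

\medskip
Next we list the standard a priori properties of solutions \cite{k67}. Let $A$ be
demicontinuous and accretive with constant $k\ge0$. Let $u$ and $v$ be solutions on
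$[0,T)$ with initial points $x_0$ and $y_0$. By 4.a and (\ref{weak}) they are
locally Lipschitz.

\prop{7.a.} $\|u(t)-v(t)\|\le e^{-kt}\|x_0-y_0\|$.

\pf Put $w=u-v$. Let $t>0$ be a point of differentiability of $\|w\|$, and let
$\varphi\in N(w(t))$. The function $\|w(\cdot)\|-\pair{\varphi}{w(\cdot)}$ is
nonnegative and vanishes at $t$. Hence
$$\frac{d}{dt}\|w(t)\|=-\pair{\varphi}{Au(t)-Av(t)} .$$
Choosing $\varphi$ as in (\ref{acc}), we get $\|w\|'\le-k\|w\|$ almost everywhere.

\prop{7.b.} $\|u(t)-x_0\|\le t\|Ax_0\|$.

\pf The same argument for $w=u-x_0$ gives $\|w\|'\le\|Ax_0\|$ almost everywhere.

\prop{7.c.} For $0\le t\le t'<T$,
$$\|Au(t)\|\le e^{-kt}\|Ax_0\|,\qquad
\|u(t')-u(t)\|\le\|Ax_0\|\int_t^{t'}e^{-ks}\,ds .$$

\pf Apply 7.a to $u(\cdot+h)$ and $u$, and then use 7.b. This gives
$$\|u(t+h)-u(t)\|\le he^{-kt}\|Ax_0\| .$$
Divide by $h$ and pass to the weak limit as $h\downarrow0$. The second inequality
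follows from the first and (\ref{weak}).

\begin{thm}\label{cauchy}
Let $X$ be a real Banach space and $\Omega\subset X$ a locally closed set. Let
$A:\Omega\to X$ be a demicontinuous accretive operator satisfying (\ref{tan}). Then
for every $x_0\in\Omega$ problem (\ref{cp}) has a unique maximal solution
$u:[0,T^*)\to\Omega$, where $T^*>0$. If $T^*<\infty$, then
$\lim_{t\uparrow T^*}u(t)$ exists and does not belong to $\Omega$. In particular, if
$\Omega$ is closed, then $T^*=\infty$ and the solutions form a semigroup of
nonexpansive mappings of $\Omega$.
\end{thm}

\pf Apply Theorem \ref{euler} with $\bar x=x_0$ and $\varepsilon=1/n$. Define a step
function on $[0,T]$ by $u_n(0)=x_0$ and $u_n(t)=x_i$ for $t_{i-1}<t\le t_i$, where
$t_i=h_1+\dots+h_i$. For $m\ge n$, Lemma \ref{kob} gives
$$\sup_{[0,T]}\|u_n-u_m\|\le\Big(\frac1{n^2}+\frac{2T}{n}\Big)^{1/2}\|Ax_0\|
+\frac{2T}{n}.$$
So $u_n$ converges uniformly to a function $u$ with values in the closed set
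$\Omega\cap\bar U(x_0,r/2)$. Moreover,
$$\Big\|u_n(t)-x_0+\int_0^tAu_n(s)\,ds\Big\|\le\frac{T+M}{n}.$$
For every $s$ we have $Au_n(s)\rightharpoonup Au(s)$ and $\|Au_n(s)\|\le M$. The
dominated convergence theorem yields (\ref{weak}). This identity shows that $u$ is
Lipschitz. Thus $u$ is a local solution.

Uniqueness and nonexpansiveness follow from 7.a. If $T^*<\infty$, the limit of
$u(t)$ exists by 7.c. If it belonged to $\Omega$, the local result would continue
the solution beyond $T^*$.

\begin{re}
The function $Au(\cdot)$ is weakly continuous, and therefore separably valued and
locally Bochner integrable. Hence $u$ also satisfies (\ref{cp}) almost everywhere
with the derivative taken in norm.
\end{re}

\begin{re}
For convex $\Omega$, condition (\ref{tan}) is necessary for solvability at all
initial points. Indeed, the vectors $(u(h)-x_0)/h$ lie in the weakly closed cone
$K(x_0)$ and converge weakly to $-Ax_0$.
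\end{re}

\section{Operator Equations in Banach Space}

We now turn to the problem of Section 2. The passage from the Cauchy problem to
operator equations follows the classical pattern of \cite{b67,d74,m70,sch}. In all
statements $X$ is an arbitrary real Banach space unless we say otherwise.

\begin{thm}\label{zero}
Let $\Omega$ be closed. Let $A:\Omega\to X$ be demicontinuous and accretive with
constant $k>0$, and suppose that (\ref{tan}) holds. Then $A$ has exactly one zero
$x^*$, and every solution of (\ref{cp}) satisfies
$$\|u(t)-x^*\|\le k^{-1}e^{-kt}\|Ax_0\| .$$
\end{thm}

\pf The solution is global by Theorem \ref{cauchy}. By 7.c it converges at the
stated rate to a point $x^*\in\Omega$, and $\|Au(t)\|\to0$. Hence $Ax^*=0$ by 4.a.
Uniqueness follows from (\ref{acc}).

\begin{thm}\label{main}
Every demicontinuous accretive operator $A:X\to X$ is $m$-accretive. More
generally, let $\Omega$ be closed and convex, and let $A:\Omega\to X$ be
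demicontinuous and accretive. Then (\ref{tan}) holds if and only if
\begin{equation}\label{range}
\Omega\subset(I+\lambda A)(\Omega)\qquad\mbox{for all }\lambda>0 .
\end{equation}
\end{thm}

\pf Assume (\ref{tan}), and take $y\in\Omega$ and $\lambda>0$. The operator
$\tilde Ax=x+\lambda Ax-y$ is demicontinuous and accretive with constant 1. It
satisfies the tangency condition, because
$$-\tilde Ax=(y-x)+\lambda(-Ax)\in K(x).$$
By Theorem \ref{zero} it has a zero, and this proves (\ref{range}). For $\Omega=X$
condition (\ref{tan}) is automatic, and we obtain the first statement.

Conversely, assume (\ref{range}) and write $x=x_\lambda+\lambda Ax_\lambda$ with
$x_\lambda\in\Omega$. By (\ref{norm}), $\|x_\lambda-x\|\le\lambda\|Ax\|$. Hence the
vectors $-Ax_\lambda=(x_\lambda-x)/\lambda$ of $K(x)$ converge weakly to $-Ax$ as
$\lambda\downarrow0$. So $-Ax\in K(x)$.

\medskip
The next theorem gives invariance of domain and surjectivity. It applies in
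particular to strongly accretive operators, for which $\psi(t)=kt$.

\begin{thm}\label{open}
Let $\Omega$ be open, and let $A:\Omega\to X$ be demicontinuous and accretive.
Suppose that
$$\|Ax-Ay\|\ge\psi(\|x-y\|),\qquad x\ne y,$$
where $\psi:(0,\infty)\to(0,\infty)$ is nondecreasing. If
$\bar U(x_0,R)\subset\Omega$, then $A(\Omega)\supset U(Ax_0,\psi(R)/2)$. Thus
$A(\Omega)$ is open, and $A$ is onto if $\Omega=X$.
\end{thm}

\pf Let $p=\|y-Ax_0\|<\psi(R)/2$, and let $0<\lambda R<\psi(R)-2p$. The operator
$$A_\lambda x=Ax-y+\lambda(x-x_0)$$
is accretive with constant $\lambda$. Let $u$ be the maximal solution of
$u'=-A_\lambda u$, $u(0)=x_0$. By 7.c, $\|A_\lambda u(t)\|\le pe^{-\lambda t}$. On
the sphere $\|x-x_0\|=R$ we have
$$\|A_\lambda x\|\ge\psi(R)-p-\lambda R>p .$$
So $u$ stays in $\bar U(x_0,R)$, and it is global by Theorem \ref{cauchy}. As in
Theorem \ref{zero}, it converges to a zero $x_\lambda\in\bar U(x_0,R)$ of
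$A_\lambda$.

Now $\|Ax_\lambda-y\|\le\lambda R$. The lower bound by $\psi$ shows that $x_\lambda$
is Cauchy as $\lambda\downarrow0$. Its limit $x$ satisfies $Ax=y$ by
demicontinuity. If $\Omega=X$, the range of $A$ contains the ball of radius
$\psi(1)/2$ about each of its points, and so it is all of $X$.

\medskip
A mapping $S:\Omega\to X$ is called (strongly) pseudocontractive if $I-S$ is
(strongly) accretive. For convex $\Omega$ it is called weakly inward if
$Sx-x\in K(x)$ for all $x\in\Omega$. Every self-mapping of $\Omega$ is weakly
inward.

\begin{co}\label{fix}
Let $\Omega$ be closed and convex, and let $S:\Omega\to X$ be demicontinuous and
weakly inward.

1) If $S$ is strongly pseudocontractive, it has exactly one fixed point.

2) If $S$ is pseudocontractive and every nonexpansive self-mapping of $\Omega$ has
a fixed point, then $S$ has a fixed point.
\end{co}

\pf The operator $A=I-S$ satisfies (\ref{tan}), so 1) follows from Theorem
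\ref{zero}. By (\ref{range}) and (\ref{norm}), $(I+A)^{-1}$ is a nonexpansive
self-mapping of $\Omega$. Its fixed points are the zeros of $A$, and this gives 2).

\begin{re}
According to the recent preprint \cite{oa}, every nonexpansive self-mapping of a
nonempty bounded closed convex subset of a real reflexive space has a fixed point.
Granting that result, statement 2) applies to all such sets. Nothing else in this
paper depends on \cite{oa}.
\end{re}

In reflexive spaces the continuity assumption can be checked along lines. Recall
that $A$ is hemicontinuous if $A(x+th)\rightharpoonup Ax$ as $t\downarrow0$ for all
$x$ and $h$.

\begin{co}
In a reflexive space $X$, every locally bounded hemicontinuous accretive operator
$A:X\to X$ is $m$-accretive.
\end{co}

\pf We use two known facts \cite{ph}. The norm of a reflexive space is Fr\'echet
differentiable on a dense set. If $h$ is a point of this set with derivative
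$\varphi_h$, then $h_n\to h$ and $\varphi_n\in N(h_n)$ imply
$\|\varphi_n-\varphi_h\|\to0$.

By Theorem \ref{main} it suffices to prove demicontinuity. Since $A$ is locally
bounded and $X$ is reflexive, we need only show that $x_n\to x$ and
$Ax_n\rightharpoonup v$ imply $v=Ax$. Take $h$ as above and $t>0$. Apply (\ref{acc})
to the points $x+th$ and $x_n$, and let $n\to\infty$. We get
$\pair{\varphi_h}{A(x+th)-v}\ge0$. Letting $t\downarrow0$, we obtain
$$0\le\pair{\varphi_h}{Ax-v}\le-\|h\|+\|h-(v-Ax)\| .$$
As $h$ tends to $v-Ax$, this gives $v=Ax$.

\medskip
Thus demicontinuous accretive operators have, in every Banach space, the
solvability properties that were known for continuous ones. The whole difficulty
lies in Theorem \ref{euler}, which does not involve accretivity. Our argument does
not cover time-dependent operators, nor sums of a demicontinuous accretive operator
with a general $m$-accretive one.

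\end{document}
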